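\documentclass[11pt]{amsart}
\usepackage{mathptmx, amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ug}{\underline{g}}
\newcommand{\uh}{\underline{h}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Closed support for complete intersections]{A vanishing lemma for Koszul cohomology and closed support for complete intersections}
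\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_c$ be a regular sequence in a noetherian regular ring $R$ of prime characteristic $p$. We give a short proof that every local cohomology module $H^j_I(R/(f_1,\dots,f_c))$ has Zariski-closed support. The case $c=2$ is a theorem of Gintz and Zhang; our argument works for all $c$. It combines the flatness of Frobenius with an elementary lemma on composites of chain maps. It also shows that Koszul cohomology of $F$-finite $F$-modules has closed support, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a commutative noetherian ring $R$. The local cohomology functors $H^j_I(-)$ are the right derived functors of
\[\Gamma_I(M)=\bigcup_{t\geq 1}(0:_M I^t).\]
The modules $H^j_I(R)$ are rarely finitely generated, and Huneke \cite{Huneke} asked whether they nevertheless have finitely many associated primes. They do for regular rings of prime characteristic (\cite{HunekeSharp}) and for regular local rings containing $\mathbb{Q}$ (\cite{Lyubeznik1993}), but there are counterexamples already among hypersurfaces (\cite{Singh, Katzman}). A weaker property, studied in \cite{HKM}, is that the support has finitely many minimal elements or, equivalently, is Zariski-closed. Bhatt and Ma \cite{BhattMa} recently showed that this too can fail, even for normal domains of finite type over a field of any characteristic. For complete intersections, one has the following question of Hochster ({\it cf.} \cite[Question~2]{Hochster} and \cite{CantonLewis}):

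\begin{question}
\label{ques: ci}
If $A$ is a complete intersection ring, must every module $H^j_I(A)$ have Zariski-closed support?
\end{question}

Suppose that $A$ is the quotient of a regular ring of prime characteristic by a regular sequence of length $c$. A positive answer was given for $c=1$ by Hochster and N\'u\~nez-Betancourt \cite{HochsterNB} and by Katzman and Zhang \cite{KatzmanZhang}, and for $c=2$ by Gintz and Zhang \cite[Theorem~1.2]{GintzZhang}. The purpose of this article is to give a short proof of the theorem of Gintz and Zhang. The proof places no restriction on $c$; we are not aware of an earlier proof for $c\geq 3$.

\begin{theorem}[=Theorem \ref{thm: ci}]
\label{thm: intro main}
Let $f_1,\dots,f_c$ be a regular sequence in a noetherian regular ring $R$ of prime characteristic $p$. For all ideals $I$ and all integers $j$, the module $H^j_I(R/(f_1,\dots,f_c))$ has Zariski-closed support.
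\end{theorem}

Here is the idea. Write $H^n(\uf;P)$ for the Koszul cohomology of a complex $P$ on $\uf=f_1,\dots,f_c$, and write $\uf^q$ for $f_1^q,\dots,f_c^q$. The module in Theorem \ref{thm: intro main} is a direct limit of finitely generated modules $H^n(\uf;P_e)$, where $P_e$ is the $e$-th Frobenius pullback of a fixed complex. If the limit vanishes at a prime, then any finite number of these modules die in the direct system on a common neighborhood of that prime. One would like to use Frobenius to kill all the others on the same neighborhood. The obstacle is that Frobenius also replaces $\uf$ by $\uf^{p^e}$. The next result takes us back to $\uf$, at a cost that does not depend on the exponent.

\begin{theorem}[=Theorem \ref{thm: composite}]
\label{thm: intro composite}
Let $\uf=f_1,\dots,f_c$ be elements of a commutative ring, and fix integers $n$ and $q\geq 1$. If each of $2^c$ composable chain maps induces zero on $H^n(\uf^q;-)$, then their composite induces zero on $H^n(\uf;-)$.
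\end{theorem}

Several ingredients come from earlier work. Propagating the vanishing of a map along a direct system by Frobenius is Lyubeznik's idea \cite{LyubeznikF}. Tensoring the Koszul complex on $\uf$ with the \v{C}ech complex and its finite stages, and comparing $\uf$ with $\uf^{p^e}$, is the starting point of \cite{GintzZhang}. The two halves of the proof of Lemma \ref{lem: one element} correspond to the separate treatment of the kernel and the cokernel of multiplication by $f$ in \cite{HochsterNB, KatzmanZhang}. Finally, Theorem \ref{thm: intro composite} is in the spirit of the ghost lemma (\cite{Kelly}; see also \cite[Lemma~2.6]{AIN}), although its hypothesis concerns a single cohomological degree.

Gintz and Zhang proceed by proving, term by term, that the $E_\infty$-page of a spectral sequence has closed support. This requires separate arguments for three Koszul cohomology modules and for the kernel and the cokernel of a differential. Theorem \ref{thm: intro composite} replaces that whole analysis. Beyond basic facts on Koszul and \v{C}ech complexes, the only result we quote in proving Theorem \ref{thm: intro main} is Kunz's theorem that Frobenius is flat on a regular ring.

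We prove Theorem \ref{thm: intro composite} in \S\ref{sec: composites}, where the ring is arbitrary. In \S\ref{sec: Frobenius}, we recall how Frobenius generates the \v{C}ech complex from a complex of finitely generated modules. In \S\ref{sec: support}, we prove Theorem \ref{thm: intro main} and answer \cite[Question~4.2]{GintzZhang}.

\section{Composites of chain maps and Koszul cohomology}
\label{sec: composites}

Let $R$ be a commutative ring. All complexes are cochain complexes of $R$-modules, and a module is regarded as a complex in degree $0$. For $f\in R$, let $K^\bullet(f;R)$ be the complex $0\to R\xrightarrow{f}R\to 0$ in degrees $0$ and $1$. For a sequence $\uf=f_1,\dots,f_c$ and a complex $P$, set
\[K^\bullet(\uf;P)=K^\bullet(f_1;R)\otimes_R\cdots\otimes_RK^\bullet(f_c;R)\otimes_RP,\qquad H^n(\uf;P)=H^n(K^\bullet(\uf;P)).\]
For a single element $f$, there is an exact sequence of complexes $0\to P[-1]\to K^\bullet(f;P)\to P\to 0$ whose connecting maps are multiplication by $\pm f$. It yields an exact sequence, natural in $P$:
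\begin{equation}
\label{eq: ses}
0\to \frac{H^{n-1}(P)}{fH^{n-1}(P)}\to H^n(f;P)\to (0:_{H^n(P)}f)\to 0.
\end{equation}

\begin{lemma}
\label{lem: one element}
Let $f\in R$, and fix integers $n$ and $q\geq 1$. If two chain maps $P\xrightarrow{u}P'\xrightarrow{v}P''$ both induce zero on $H^n(f^q;-)$, then $vu$ induces zero on $H^n(f;-)$.
\end{lemma}

\begin{proof}
By the surjection in \eqref{eq: ses} for $f^q$, the map $u$ kills $(0:_{H^n(P)}f^q)$, which contains $(0:_{H^n(P)}f)$. Hence, by \eqref{eq: ses} for $f$, the map $u$ sends $H^n(f;P)$ into the submodule $H^{n-1}(P')/fH^{n-1}(P')$ of $H^n(f;P')$.

By the injection in \eqref{eq: ses} for $f^q$, the map $v$ sends $H^{n-1}(P')$ into $f^qH^{n-1}(P'')\subseteq fH^{n-1}(P'')$. Hence $v$ kills that submodule.
\end{proof}

\begin{theorem}
\label{thm: composite}
Let $\uf=f_1,\dots,f_c$ be elements of $R$, and fix integers $n$ and $q\geq 1$. Let
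\[Q_0\to Q_1\to\cdots\to Q_{2^c}\]
be chain maps, each of which induces zero on $H^n(\uf^q;-)$. Then $Q_0\to Q_{2^c}$ induces zero on $H^n(\uf;-)$.
\end{theorem}

\begin{proof}
We use induction on $c$; for $c=0$ there is nothing to prove. For $c\geq 1$, write $\uh=f_2,\dots,f_c$. Apply Lemma \ref{lem: one element} to the element $f_1$ and the complexes $K^\bullet(\uh^q;Q_i)$. It shows that each of the $2^{c-1}$ maps $Q_{2i-2}\to Q_{2i}$ induces zero on the functor
\[H^n(f_1;K^\bullet(\uh^q;-))\cong H^n(\uh^q;K^\bullet(f_1;-)).\]
Now apply the induction hypothesis to the sequence $\uh$ and the complexes $K^\bullet(f_1;Q_{2i})$. It shows that $Q_0\to Q_{2^c}$ induces zero on $H^n(\uh;K^\bullet(f_1;-))\cong H^n(\uf;-)$.
\end{proof}

\section{Complexes generated by Frobenius}
\label{sec: Frobenius}

Let $R$ be a noetherian regular ring of prime characteristic $p$. Denote by $\bF$ the Peskine--Szpiro functor, that is, base change along the ring homomorphism $r\mapsto r^p$. Its iterate $\bF^e$ raises the entries of a matrix to the $p^e$-th power, and it commutes with tensor products and localization. Since $R$ is regular, $\bF^e$ is exact by Kunz's theorem \cite{Kunz}. Hence there are isomorphisms, natural in the complex $P$:
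\begin{equation}
\label{eq: Frobenius}
\bF^e(H^n(\uf;P))\cong H^n(\uf^{p^e};\bF^e(P)).
\end{equation}

\begin{defn}
\label{defn: generated}
Let $P$ be a complex of finitely generated $R$-modules and $\beta:P\to\bF(P)$ a chain map. Set $P_e=\bF^e(P)$. The complex \emph{generated by $\beta$} is
\[\mathscr{P}=\varinjlim\Big(P_0\xrightarrow{\beta}P_1\xrightarrow{\bF(\beta)}P_2\xrightarrow{\bF^2(\beta)}\cdots\Big).\]
\end{defn}

By construction, $\bF^e$ carries the transition map $P_a\to P_b$ to the transition map $P_{a+e}\to P_{b+e}$. When $P$ is a module, Definition \ref{defn: generated} produces exactly the $F$-finite $F$-modules of \cite{LyubeznikF}. The other case we need is standard as well ({\it cf.} \cite[Proposition~1.11]{LyubeznikF}).

\begin{example}
\label{ex: Cech}
For $g\in R$, let $\beta:K^\bullet(g;R)\to K^\bullet(g^p;R)=\bF(K^\bullet(g;R))$ be the identity in degree $0$ and multiplication by $g^{p-1}$ in degree $1$. The maps $r\mapsto r/g^{p^e}$ in degree $1$ identify the complex generated by $\beta$ with $0\to R\to R_g\to 0$. Taking tensor products, we see that for any sequence $\ug=g_1,\dots,g_t$ the \v{C}ech complex
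\[\check{C}^\bullet(\ug;R)=\bigotimes_{i=1}^t(0\to R\to R_{g_i}\to 0)\]
is generated by a chain map $K^\bullet(\ug;R)\to\bF(K^\bullet(\ug;R))$.
\end{example}

\section{The support of Koszul cohomology and of local cohomology}
\label{sec: support}

\begin{theorem}
\label{thm: Koszul}
Let $R$ be a noetherian regular ring of prime characteristic $p$, and let $\mathscr{P}$ be as in Definition \ref{defn: generated}. Then $\Supp(H^n(\uf;\mathscr{P}))$ is Zariski-closed for any elements $\uf=f_1,\dots,f_c$ of $R$ and any integer $n$.
\end{theorem}

\begin{proof}
Set $H_e=H^n(\uf;P_e)$ and $H=H^n(\uf;\mathscr{P})=\varinjlim H_e$. Let $\frakp$ be a prime with $H_\frakp=0$. It suffices to find $s\notin\frakp$ such that $H$ vanishes after inverting $s$.

Each $H_a$ is finitely generated, so there is some $b>a$ for which the image of $H_a\to H_b$ is killed by an element outside $\frakp$. Using this $N=2^c$ times, we obtain integers
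\[0=a_0<a_1<\cdots<a_N\]
and a single element $s\notin\frakp$ that kills the image of $H_{a_{i-1}}\to H_{a_i}$ for $i=1,\dots,N$. All our constructions commute with localization, so we may replace $R$ by $R_s$. These $N$ maps are then zero, and we must show that $H=0$.

Fix $e\geq 0$ and apply $\bF^e$ to the $N$ zero maps. By \eqref{eq: Frobenius}, each map in the chain
\[P_e=P_{a_0+e}\to P_{a_1+e}\to\cdots\to P_{a_N+e}\]
induces zero on $H^n(\uf^{p^e};-)$. By Theorem \ref{thm: composite}, the composite induces zero on $H^n(\uf;-)$; that is, $H_e\to H_{a_N+e}$ is zero. This holds for every $e$, so $H=0$.
\end{proof}

Taking $P$ to be a module gives a positive answer to \cite[Question~4.2]{GintzZhang}, without the assumption made there that $\uf$ is a regular sequence.

\begin{corollary}
Over a noetherian regular ring of prime characteristic, the Koszul cohomology modules of an $F$-finite $F$-module on any finite sequence of elements have Zariski-closed support.\qed
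\end{corollary}

Taking $\mathscr{P}$ to be a \v{C}ech complex gives the main theorem.

\begin{theorem}
\label{thm: ci}
Let $\uf=f_1,\dots,f_c$ be a regular sequence in a noetherian regular ring $R$ of prime characteristic $p$. For all ideals $I$ and all integers $j$, the module $H^j_I(R/(\uf))$ has Zariski-closed support.
\end{theorem}

\begin{proof}
Choose generators $\ug$ of $I$. Since $\uf$ is a regular sequence, there is a quasi-isomorphism $K^\bullet(\uf;R)\to (R/(\uf))[-c]$. Tensoring with $\check{C}^\bullet(\ug;R)$, a bounded complex of flat modules, preserves quasi-isomorphisms. As the \v{C}ech complex computes local cohomology,
\[H^j_I(R/(\uf))\cong H^j\big(R/(\uf)\otimes_R\check{C}^\bullet(\ug;R)\big)\cong H^{j+c}(\uf;\check{C}^\bullet(\ug;R)).\]
The last module has closed support by Example \ref{ex: Cech} and Theorem \ref{thm: Koszul}.
\end{proof}

It makes no difference whether $I$ and the support are taken in $R$ or in $R/(\uf)$. Indeed, every ideal of $R/(\uf)$ is extended from $R$, the two \v{C}ech complexes agree, and $\Spec(R/(\uf))$ is closed in $\Spec(R)$. Thus the case $c=2$ is \cite[Theorem~1.2]{GintzZhang}.

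We end with two consequences. The first answers Question \ref{ques: ci} for local rings of prime characteristic, and the second extends \cite[Corollary~6.6]{GintzZhang} to all $c$.

\begin{corollary}
Let $A$ be a noetherian ring of prime characteristic $p$. Assume that either
\begin{enumerate}
\item $A$ is a local complete intersection ring, meaning that $A$ is local and its completion is a regular local ring modulo a regular sequence; or
\item $A=R/(\uf)$, where $\uf$ is a regular sequence in a noetherian ring $R$ of characteristic $p$ whose singular locus is a finite set.
\end{enumerate}
Then $\Supp(H^j_I(A))$ is Zariski-closed for all $I$ and $j$.
\end{corollary}

\begin{proof}
Supports are stable under specialization, so it suffices to find finitely many primes in the support such that every prime in the support contains one of them.

(1) By Cohen's structure theorem, $\widehat{A}$ is a quotient of a power series ring over a field of characteristic $p$. The kernel is generated by a regular sequence, as this holds for every presentation of a complete intersection as a quotient of a regular local ring (\cite[Theorem~21.2]{Matsumura}). By Theorem \ref{thm: ci}, the support of $H^j_{I\widehat{A}}(\widehat{A})\cong\widehat{A}\otimes_AH^j_I(A)$ has finitely many minimal elements $\frakq_1,\dots,\frakq_r$. By faithful flatness, this support is the preimage of $\Supp(H^j_I(A))$ under the surjection $\Spec(\widehat{A})\to\Spec(A)$. So the primes $\frakq_i\cap A$ have the required property.

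(2) The singular locus $Z$ of $R$ is finite and stable under specialization, hence closed. Cover its complement by finitely many open sets $\Spec(R_s)$. In each $R_s$, the sequence $\uf$ is either regular or generates the unit ideal. By Theorem \ref{thm: ci}, the part of the support in each $\Spec(R_s)$ has finitely many minimal elements. Take these, together with the points of the support that lie in $Z$.
\end{proof}

\end{document}
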